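\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On Sidon sets of small deficiency in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An abelian group that contains a Sidon set of size $k$ has order $k^2-k+1+d$ for some $d\ge0$, and $d=0$ is the case of planar difference sets. We settle the existence problem for $d=1$: when $k\ge3$, such a set exists only for $k=3$ and $k=4$. We also prove that for odd $k$, either $d=0$ or $d>\sqrt{k}-3/2$.
\end{abstract}

\begin{IEEEkeywords}
Sidon set, modular Golomb ruler, relative difference set, group ring.
\end{IEEEkeywords}

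\section{Introduction}
Let $G$ be a finite abelian group, written multiplicatively. A subset $D$ of $G$ with $k$ elements is a \emph{Sidon set} if the $k(k-1)$ quotients $ab^{-1}$, where $a,b\in D$ and $a\ne b$, are pairwise distinct. In a cyclic group such a set is also called a modular Golomb ruler, and it is a codeword of an optical orthogonal code \cite{CSW89}. Counting the quotients shows that
\[|G|=k^2-k+1+d\]
for some integer $d\ge0$, which we call the \emph{deficiency} of $D$. Sidon sets of deficiency $0$ are exactly the abelian planar difference sets of order $k-1$.

Singer \cite{S38} constructed Sidon sets with $d=0$ when $k-1$ is a prime power, and Bose \cite{B42} constructed Sidon sets with $d=k-2$ when $k$ is a prime power. Graham and Sloane \cite{GS80} studied the smallest cyclic group that contains a Sidon set of a given size. See \cite{BS21,G25,HHO04} for computations with small $k$. Much less is known about small positive deficiency when $k$ is large. A Sidon set with $d=1$ is a relative difference set with parameters $(\frac{k^2-k+2}{2},2,k,1)$, and it projects onto a difference set with $\lambda=2$. It is subject to the conditions of Bose and Connor \cite{BC52}, and a theorem of Biggs and Ito \cite{BI80} on graphs of girth six excludes $k\equiv5,7\pmod{8}$. Small cyclic cases were examined by Lam \cite{L77}. More recently, Buratti and Stinson \cite{BS21} obtained arithmetic conditions that exclude infinite families of cyclic Sidon sets with odd deficiency, and Gordon \cite{G25} studied the existence problem in the language of almost difference sets. To our knowledge, there was no $d\ge1$ for which it had been proved that only finitely many $k$, or only finitely many odd $k$, can occur.

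Here we solve the case $d=1$ completely, and for odd $k$ we exclude every positive deficiency up to about $\sqrt{k}$. Our results are the following.
\begin{theorem}\label{mainthm}
Let $k\ge3$. Some abelian group of order $k^2-k+2$ contains a Sidon set of size $k$ if and only if $k\in\{3,4\}$.
\end{theorem}
\begin{theorem}\label{gapthm}
Let $k\ge3$ be odd. If an abelian group contains a Sidon set of size $k$ and deficiency $d\ge1$, then
\[k\le d^2+3d+1.\]
In particular, $d>\sqrt{k}-\frac32$.
\end{theorem}
Jungnickel and Vedder \cite{JV84} (see also \cite[Chapter VI]{BJL99}) proved that if an abelian planar difference set has even order, then this order is $2$, $4$ or a multiple of $8$. Together with Theorem~\ref{gapthm}, this improves the counting bound by a term that tends to infinity with $k$.
\begin{corollary}
Let $k\ge7$ and $k\equiv3,5,7\pmod{8}$. Every abelian group that contains a Sidon set of size $k$ has order greater than $k^2-k+\sqrt{k}-\frac12$.
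\end{corollary}
We do not settle the case where $k$ is even and $d\ge2$, and we do not know whether $\sqrt{k}$ in Theorem~\ref{gapthm} can be replaced by a linear function of $k$.

Section~\ref{pre} expresses the Sidon property by group ring equations. Both theorems are proved in Section~\ref{mainsec}.

\section{Preliminaries}\label{pre}
We denote the identity of $G$ by $e$, and we write an element of the group ring $\mathbb{Z}[G]$ as $A=\sum_{g\in G}A(g)g$. A subset of $G$ is identified with the sum of its elements. For an integer $t$, put
\[A^{(t)}=\sum_{g\in G}A(g)g^t.\]
Inequalities and congruences in $\mathbb{Z}[G]$ are meant coefficient by coefficient. For $A\in\mathbb{Z}[G]$ and a subset $D\subseteq G$, the definition of the product gives
\begin{align}\label{coef}
(AD^{(-1)})(x)=\sum_{y\in Dx}A(y),\qquad (AD)(y)=\sum_{x:\ y\in Dx}A(x),\qquad (AA^{(-1)})(g)=\sum_{x\in G}A(x)A(xg).
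\end{align}
For every prime $p$, the multinomial theorem and Fermat's little theorem give
\begin{align}\label{frob}
A^p\equiv A^{(p)}\pmod{p}.
\end{align}

The Sidon property has the following form in $\mathbb{Z}[G]$.
\begin{lemma}\label{groupring}
Let $D\subseteq G$ be a Sidon set of size $k$ and deficiency $d$. Let $L$ be the set of elements of $G\backslash\{e\}$ that are not quotients of two elements of $D$. Then $|L|=d$, and the following statements hold.
\begin{enumerate}
\item[(1)] $DD^{(-1)}=(k-1)e+G-L$.
\item[(2)] $L=L^{(-1)}$, and $L$ contains every element of order $2$.
\item[(3)] If $x\ne x'$, then $|Dx\cap Dx'|\le1$. If $y\ne y'$, then the number of $x\in G$ with $y,y'\in Dx$ is $0$ when $y'y^{-1}\in L$, and $1$ otherwise.
\item[(4)] $D^2=D^{(2)}+2S$, where $D^{(2)}$ and $S$ are disjoint subsets of $G$ of sizes $k$ and $\frac{k(k-1)}{2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
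Statement (1) and the equality $|L|=d$ restate the definitions. The set of quotients is closed under inversion. If $ab^{-1}$ had order $2$, it would equal $ba^{-1}$, which is impossible. This proves (2). The two numbers in (3) are the coefficients of $x'x^{-1}$ and $y'y^{-1}$ in $DD^{(-1)}$, so (3) follows from (1).

Finally, let $ab=a'b'$ with $a,b,a',b'\in D$. Then $a(a')^{-1}=b'b^{-1}$, so either $(a,b)=(a',b')$ or $(a,b)=(b',a')$. Hence (4) holds with $S=\{ab:\ a,b\in D,\ a\ne b\}$.
\end{proof}

\section{Proof of the main theorems}\label{mainsec}
Our method comes from the work of Zhang, Lian and Ge \cite{ZLG23} on lattice tilings by limited magnitude error balls, which builds on the work of Leung and Zhou \cite{LZ20} on perfect Lee codes. For a symmetric set $T$, they determine products such as $T^{(2)}T$ modulo a small prime by means of (\ref{frob}), and they compare the residues with the first two moments of the coefficients. Our set $D$ is not symmetric, and the appropriate products are $D^{(p)}D^{(-1)}$. These products already occur in the proof of Hall's multiplier theorem \cite{H47,BJL99}, and Blokhuis, Jungnickel and Schmidt \cite{BJS02} combined them with a second moment count for semiregular relative difference sets.

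The argument runs as follows. For odd $k$ we reduce $D^{(2)}D^{(-1)}$ modulo $2$. This shows that few of its coefficients vanish, and it leads to an identity which keeps all coefficients small. The second moment then gives Theorem~\ref{gapthm}. For $d=1$ we reduce $D^{(3)}D^{(-1)}$ modulo $3$ and compare it with $D^2$, which has the same moments. This leaves only $k=3,4,6,9$, and these values are treated at the end.

From now on, $D$ is a Sidon set of size $k\ge3$ and deficiency $d\ge1$ in $G$, and $L$ and $S$ are as in Lemma~\ref{groupring}.

\subsection{$k\equiv1\pmod{2}$}
In this subsection $k$ is odd and $d\ge1$ is arbitrary. Put
\[X=D^{(2)}D^{(-1)},\qquad Z=DL,\qquad E=\frac{k-1}{2}(D+G)-SD^{(-1)}.\]
Then $E\in\mathbb{Z}[G]$, and $X(x)=|D^{(2)}\cap Dx|$ by (\ref{coef}).
\begin{lemma}\label{lemE}
We have $E\ge0$, and
\begin{align}
X-G+Z&=2E,\label{eqE1}\\
ED&=\frac{k-1}{2}D^{(2)}+SL.\label{eqE2}
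\end{align}
\end{lemma}
\begin{proof}
We compute $D^2D^{(-1)}$ in two ways. By Lemma~\ref{groupring}(4) and (1),
\[X+2SD^{(-1)}=D^2D^{(-1)}=(k-1)D+kG-Z.\]
This is Equation~(\ref{eqE1}). Since $X\ge0$ and $Z\ge0$, we have $2E(x)\ge-1$ for every $x$. As $E(x)$ is an integer, $E\ge0$. Multiplying Equation~(\ref{eqE1}) by $D$ gives
\begin{align*}
2ED&=D^{(2)}\big((k-1)e+G-L\big)-kG+D^2L\\
&=(k-1)D^{(2)}+(D^2-D^{(2)})L\\
&=(k-1)D^{(2)}+2SL.\qedhere
\end{align*}
\end{proof}
When $L$ is empty, Equation~(\ref{eqE2}) forces $D^{(2)}$ to be a translate of $D$, which is Hall's theorem that $2$ is a multiplier. We now show that this cannot happen for small nonempty $L$, and that in fact every translate of $D$ contains only a few elements of $D^{(2)}$.

\begin{lemma}\label{lemmax}
If $k>(d+1)(d+2)$, then $X(x)\le d+2$ for all $x\in G$.
\end{lemma}
\begin{proof}
Fix $x\in G$ with $X(x)\ge1$.

{\bf Claim: $X(x)<k$.}

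Otherwise $D^{(2)}=Dx$, and so $X=(k-1)x+G-xL$. By Equation~(\ref{eqE1}), $Z\equiv xL\pmod{2}$. Hence exactly $d$ coefficients of $Z$ are odd. On the other hand, $Z$ is the sum of the $d$ translates $D\ell$ with $\ell\in L$. By Lemma~\ref{groupring}(3), each of them has at least $k-d+1$ elements that lie in none of the others. Thus at least $d(k-d+1)>d$ coefficients of $Z$ are equal to $1$. This contradiction proves the claim.

Write $u=X(x)-1$ and $z=Z(x)$, so that $2E(x)=u+z$. The set $Dx\backslash D^{(2)}$ has $k-1-u$ elements, and it is nonempty by the claim. Let $y$ be one of its elements. Since $E\ge0$, Equations~(\ref{coef}) and (\ref{eqE2}) give
\begin{align}\label{eqpoint}
E(x)\le(ED)(y)=(SL)(y).
\end{align}
As $S$ is a set, $(SL)(y)\le d$. Therefore
\begin{align}\label{equz}
u+z\le2d.
\end{align}
Next we sum (\ref{eqpoint}) over all $y\in Dx\backslash D^{(2)}$. The inequality $E\ge0$ means that $SD^{(-1)}\le\frac{k-1}{2}(D+G)$, so
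\begin{align*}
(k-1-u)\frac{u+z}{2}\le\sum_{y\in Dx}(SL)(y)=(SD^{(-1)}L)(x)\le\frac{k-1}{2}(z+d).
\end{align*}
After rearranging and using (\ref{equz}), we get $(k-1)(u-d)\le u(u+z)\le2du$, that is,
\[(k-1-2d)(u-d)\le2d^2.\]
Our hypothesis gives $k-1-2d\ge d^2+d+2>d^2$. Hence $u-d<2$, and $X(x)=u+1\le d+2$.
\end{proof}

\begin{lemma}\label{lemmom}
The coefficients of $X$ satisfy
\begin{enumerate}
\item[(1)] $\sum_{x:\,X(x)\ge1}(X(x)-1)\le(k-1)(d+1)$,
\item[(2)] $\sum_{x\in G}X(x)(X(x)-1)\ge k(k-1)-d(d+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sum_{x\in G}(X(x)-1)=k^2-|G|=k-1-d$. If $X(x)=0$, then $Z(x)$ is odd by Equation~(\ref{eqE1}), and there are at most $dk$ such $x$. So the sum in (1) is at most $k-1-d+dk=(k-1)(d+1)$.

By Lemma~\ref{groupring}(3) and (4), the sum in (2) is the number of ordered pairs $(a,b)$ of distinct elements of $D$ with $(ab^{-1})^2\notin L$. By Lemma~\ref{groupring}(2), the kernel of $g\mapsto g^2$ has at most $d+1$ elements, so at most $d(d+1)$ elements $g$ satisfy $g^2\in L$. Each of them equals $ab^{-1}$ for at most one pair $(a,b)$. This proves (2).
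\end{proof}

\begin{proof}[Proof of Theorem~\ref{gapthm}]
Suppose that $k>(d+1)(d+2)$. By Lemmas~\ref{lemmax} and \ref{lemmom},
\[k(k-1)-d(d+1)\le\sum_{x\in G}X(x)(X(x)-1)\le(d+2)(d+1)(k-1).\]
It follows that
\[k-1\le\big(k-(d+1)(d+2)\big)(k-1)\le d(d+1),\]
which contradicts $k>(d+1)(d+2)$. Hence $k\le(d+1)(d+2)$. Since $k$ is odd and $(d+1)(d+2)$ is even, we obtain $k\le d^2+3d+1<(d+\frac32)^2$.
\end{proof}

\subsection{$d=1$ and $k\equiv1\pmod{3}$}
In the rest of the paper $d=1$, and $k$ may have either parity. By Lemma~\ref{groupring}(2), $L=\{\iota\}$, where $\iota$ is the unique element of order $2$ in $G$. Let $N=\{e,\iota\}$. Then
\begin{align}\label{eqrds}
DD^{(-1)}=ke+G-N.
\end{align}
Put
\[P=D^2,\qquad Y=D^{(3)}D^{(-1)}.\]
The coefficient $P(x)$ is $2$ on $S$, $1$ on $D^{(2)}$ and $0$ elsewhere. By Equations~(\ref{frob}) and (\ref{eqrds}), we have $Y\equiv P(ke+G-N)\pmod{3}$, that is,
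\begin{align}\label{eqmod3}
Y(x)\equiv(k-1)P(x)-P(x\iota)+k^2\pmod{3}\qquad\text{for all }x\in G.
\end{align}

\begin{proposition}\label{prop1}
If $d=1$ and $k\equiv1\pmod{3}$, then $k=4$.
\end{proposition}
\begin{proof}
Equation~(\ref{eqmod3}) becomes $Y(x)\equiv1-P(x\iota)\pmod{3}$. Hence $Y(x)\ge2$ if $x\iota\in S$, and $Y(x)\ge1$ if $x\iota\notin S\cup D^{(2)}$. Therefore
\[k^2=\sum_{x\in G}Y(x)\ge|G|-k+|S|=k^2-2(k-1)+\frac{k(k-1)}{2}.\]
This gives $k\le4$.
\end{proof}

\subsection{$d=1$ and $k\equiv2\pmod{3}$}
For the other two residue classes we need second moments. For $A\in\mathbb{Z}[G]$ and a coset $C=\{x,x\iota\}$ of $N$, define
\[A^{+}(C)=A(x)+A(x\iota),\qquad A^{-}(C)=|A(x)-A(x\iota)|.\]
Sums over $C$ run through all $\frac{k^2-k+2}{2}$ cosets of $N$. Let $w$ be the number of cosets for which $P^{+}(C)$ is odd. These are also the cosets with $P^{-}(C)=1$.

\begin{lemma}\label{lemY}
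For both $A=P$ and $A=Y$,
\[\sum_CA^{+}(C)=k^2,\qquad\sum_CA^{+}(C)^2=3k^2-2k,\qquad\sum_CA^{-}(C)^2=k^2.\]
Moreover, $w\in\{k,k-2\}$.
\end{lemma}
\begin{proof}
The first equality is clear. The number $k^2-k+2$ is never divisible by $3$, so $g\mapsto g^3$ is an automorphism of $G$, and it fixes $\iota$. Applying it to Equation~(\ref{eqrds}) gives $D^{(3)}D^{(-3)}=ke+G-N$. Hence
\[YY^{(-1)}=PP^{(-1)}=(ke+G-N)^2=k^2e+(k^2+k-2)G-(2k-2)N.\]
By (\ref{coef}), the coefficients of $e$ and $\iota$ yield
\[\sum_{x\in G}A(x)^2=2k^2-k,\qquad\sum_{x\in G}A(x)A(x\iota)=k^2-k.\]
The sum and the difference of these equations are the second and third equalities.

The number $w$ counts the cosets that contain exactly one element of $D^{(2)}$. Two elements $a^2$ and $b^2$, where $a,b\in D$ are distinct, lie in the same coset if and only if $(ab^{-1})^2=\iota$. Since $\iota$ is the only element of order $2$, the equation $g^2=\iota$ has either no solution or exactly two, which are inverse to each other. Thus at most one coset contains two elements of $D^{(2)}$, and $w\in\{k,k-2\}$.
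\end{proof}

\begin{proposition}\label{prop2}
There is no Sidon set with $d=1$, $k\ge3$ and $k\equiv2\pmod{3}$.
\end{proposition}
\begin{proof}
Equation~(\ref{eqmod3}) becomes
\begin{align}\label{eqk2}
Y(x)\equiv1+P(x)-P(x\iota)\pmod{3}.
\end{align}
So $Y^{+}(C)\equiv2\pmod{3}$, and $Y^{+}(C)\ge2$ for every $C$. By Lemma~\ref{lemY},
\[\sum_C(Y^{+}(C)-2)=k-2,\qquad\sum_C(Y^{+}(C)-2)^2=(k-2)^2.\]
As in the proof of the multiplier theorem, it follows that $Y^{+}(C)=2$ for all cosets $C$ except one, say $C_0$.

Let $C=\{x,x\iota\}\ne C_0$. If $P^{-}(C)=0$, then Equation~(\ref{eqk2}) gives $Y(x)=Y(x\iota)=1$. If $P^{-}(C)\in\{1,2\}$, then $Y(x)\ne1$, and so $Y^{-}(C)=2$. Hence
\[Y^{-}(C)^2-P^{-}(C)^2=\begin{cases}3,&\text{if }P^{-}(C)=1;\\0,&\text{otherwise.}\end{cases}\]
For $C_0$, this difference is at least $-4$. By Lemma~\ref{lemY}, the differences sum to $0$. Therefore $3(w-1)-4\le0$, and $w\le2$. But $w\ge k-2\ge3$, which is a contradiction.
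\end{proof}

\subsection{$d=1$ and $k\equiv0\pmod{3}$}
\begin{proposition}\label{prop3}
If $d=1$ and $k\equiv0\pmod{3}$, then $k\in\{3,6,9\}$.
\end{proposition}
\begin{proof}
For a coset $C=\{x,x\iota\}$, Equation~(\ref{eqmod3}) becomes
\[Y(x)\equiv Y(x\iota)\equiv-P^{+}(C)\pmod{3}.\]
Let $\rho_C\in\{0,1,2\}$ be this residue. Write $Y(x)=\rho_C+3i_C$ and $Y(x\iota)=\rho_C+3j_C$ with integers $i_C,j_C\ge0$, and put $h_C=i_C+j_C$. Then
\[Y^{+}(C)=2\rho_C+3h_C,\qquad Y^{-}(C)=3|i_C-j_C|.\]
The possible values are
\[
\begin{array}{c|ccccc}
P^{+}(C)&0&1&2&3&4\\ \hline
\rho_C&0&2&1&0&2\\
2\rho_C-P^{+}(C)&0&3&0&-3&0\\
4\rho_C^2-P^{+}(C)^2&0&15&0&-9&0
\end{array}
\]
Let $w_1$ and $w_3$ be the numbers of cosets with $P^{+}(C)=1$ and $P^{+}(C)=3$, respectively, so that $w=w_1+w_3$. By Lemma~\ref{lemY}, $Y^{+}$ and $P^{+}$ have the same sum and the same sum of squares. Hence
\begin{align}
\sum_Ch_C&=w_3-w_1,\label{eqh1}\\
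9\sum_Ch_C^2+12\sum_C\rho_Ch_C&=9w_3-15w_1.\label{eqh2}
\end{align}
Subtracting $9$ times Equation~(\ref{eqh1}) from Equation~(\ref{eqh2}), we obtain
\[9\sum_Ch_C(h_C-1)+12\sum_C\rho_Ch_C+6w_1=0.\]
Every term is nonnegative. Thus $w_1=0$ and $h_C\in\{0,1\}$ for all $C$, and consequently $|i_C-j_C|=h_C$. By Lemma~\ref{lemY} and Equation~(\ref{eqh1}),
\[k^2=\sum_CY^{-}(C)^2=9\sum_Ch_C=9w.\]
If $w=k$, then $k=9$. If $w=k-2$, then $(k-3)(k-6)=0$.
\end{proof}

\subsection{Some sporadic cases}
The sets $\{0,1,3\}\subset\mathbb{Z}_8$ and $\{0,1,4,6\}\subset\mathbb{Z}_{14}$ are Sidon sets of deficiency $1$, so $k=3$ and $k=4$ occur. It remains to consider $k=6$ and $k=9$.
\begin{proposition}\label{prop4}
There is no Sidon set with $d=1$ and $k\in\{6,9\}$.
\end{proposition}
\begin{proof}
For $d=1$ and odd $k$, Theorem~\ref{gapthm} gives $k\le5$. This excludes $k=9$.

For $k=6$ we use a standard argument of Turyn \cite{T65}. The group $G$ has order $32$ and a unique element of order $2$, so it is cyclic. Let $\chi$ be a character of $G$ of order $16$, and let $\zeta$ be a primitive $16$th root of unity. The kernel of $\chi$ is $N$, so Equation~(\ref{eqrds}) gives $\chi(D)\overline{\chi(D)}=4$. There is only one prime ideal of $\mathbb{Z}[\zeta]$ above $2$, and it is fixed by complex conjugation. Hence $\chi(D)\in2\mathbb{Z}[\zeta]$.

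The elements of $D$ lie in distinct cosets of $N$. Since $\zeta^8=-1$, we can therefore write $\ch i(D)=\sum_{j=0}^{7}c_j\zeta^j$ with $c_j\in\{-1,0,1\}$. As $1,\zeta,\dots,\zeta^7$ is a $\mathbb{Z}$-basis of $\mathbb{Z}[\zeta]$, all $c_j$ are even. Thus $\chi(D)=0$, which contradicts $\chi(D)\overline{\chi(D)}=4$.
\end{proof}

The two examples above, together with Propositions~\ref{prop1}, \ref{prop2}, \ref{prop3} and \ref{prop4}, prove Theorem~\ref{mainthm}.

\end{document}
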